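\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\ord}{ord}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Rational iterated preimages via quadratic reciprocity]{Rational iterated preimages of the origin\\ via quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano proved that the origin has no rational fourth preimage under $x^2+c$ when $c\in\Q\setminus\{0,-1\}$ and, apart from the obvious exceptions, no rational second preimage under $x^d+c$ when $d\geq 3$. In the quadratic case, that proof uses covers of a curve of genus $5$ and elliptic Chabauty computations over a cubic field.
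We give a short proof that can be checked by hand. It uses the known Mordell--Weil group of $y^2=x^3-x+1$ and quadratic reciprocity, and it is modeled on Cohn's determination of the square Fibonacci numbers.
For $d\geq 3$ we follow Sano's reduction to a theorem of Darmon and Merel.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f_{d,c}(x)=x^d+c$, where $d\geq 2$ is an integer and $c\in\Q$.
A \emph{rational $N$-th preimage of $0$} is a rational root of the $N$-th iterate $f_{d,c}^{\circ N}$.
The largest possible total number of such preimages is
\[
    \kappa(d,0,\Q)=\sup_{c\in\Q}\#\{x\in\Q \mid f_{d,c}^{\circ N}(x)=0\text{ for some }N\geq 1\}.
\]
For $d=2$, this quantity and its analogues for other base points and number fields were studied in \cite{FHIJMTZ09}, \cite{FHS11} and \cite{HHK11}. Two of the results are as follows.

\begin{thm}\label{thm:earlier}
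\leavevmode
\begin{enumerate}
    \item \cite[Theorem 1.2]{FHIJMTZ09} We have $\kappa(2,0,\Q)<\infty$.
    \item \cite[Theorem 1.3]{FHS11} If $0$ and $-1$ are the only $c\in\Q$ for which $f_{2,c}^{\circ 4}$ has a rational root, then $\kappa(2,0,\Q)=6$.
\end{enumerate}
\end{thm}

The equation $f_{2,c}^{\circ 4}(x)=0$ defines a curve of genus $5$.
Faber, Hutz and Stoll verified the hypothesis of (2) assuming that its Jacobian has rank $3$, and they deduced this rank from the Birch--Swinnerton-Dyer conjecture and standard conjectures on its $L$-series.
Sano gave an unconditional proof and also treated the higher degrees. Our purpose is to give a simpler proof of Sano's theorem.

\begin{thm}[Sano \cite{San25}]\label{thm:main}
Let $c$ be a non-zero rational number.
\begin{enumerate}
    \item If $c\neq -1$, then $0$ has no rational fourth preimage under $f_{2,c}$.
    \item Let $d\geq 3$. If $d$ is odd or $c\neq -1$, then $0$ has no rational second preimage under $f_{d,c}$.
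\end{enumerate}
\end{thm}

The theorem determines $\kappa(d,0,\Q)$ in every degree.

\begin{cor}[Sano \cite{San25}]\label{cor:kappa}
The number $\kappa(d,0,\Q)$ is $6$ if $d=2$, is $3$ if $d\geq 4$ is even, and is $1$ if $d\geq 3$ is odd.
\end{cor}

Most of \cite{San25} is devoted to Theorem~\ref{thm:main}(1).
The argument there constructs \'etale covers of an integral model of the genus $5$ curve and so passes to twists of the genus $3$ curve $y^4=x^3-x+1$. It then carries out a descent in a cubic field and ends with four elliptic Chabauty computations in \textsc{Magma}.

Our strategy is to work only with the elliptic curve
\[
    E\colon y^2=x^3-x+1
\]
over $\Q$, which parametrizes the third preimages \cite[Lemma 5.2]{FHS11}.
A few lines of algebra reduce Theorem~\ref{thm:main}(1) to the following statement about a quartic model of $E$.

\begin{thm}\label{thm:quartic}
Let $s$ be a rational number whose denominator is a square. If $s^4-8s+4$ is a square in $\Q$, then $s\in\{0,\pm2\}$.
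\end{thm}

In the main case of the proof, any further solution $s$ forces the product of the $x$-coordinates along a certain arithmetic progression in $E(\Q)$ to be a square.
We evaluate this product modulo a prime $p$ by pairing each point with its negative, as in the proof of Wilson's theorem.
Up to squares, the result is $-\theta$, where $(\theta,0)$ is a point of order $2$ modulo $p$.
Quadratic reciprocity supplies a prime $p$, depending on the length of the progression, for which $-\theta$ is a non-residue.
The only input beyond textbook facts is the tabulated generator of $E(\Q)$, which is also used in \cite{FHS11} and \cite{San25}.

Sano's proof of Theorem~\ref{thm:main}(2) is already a short reduction to a theorem of Darmon and Merel \cite{DM97}. We include it with minor changes and claim nothing new for that part.

\begin{rem}
The plan of the proof of Theorem~\ref{thm:quartic} is taken from the work of Cohn \cite{Coh64} and Alfred \cite{Alf64} on square Fibonacci and Lucas numbers. They compare an unknown index with a known one, and choose the modulus according to the power of $2$ dividing the difference. The repeated halving of even indices is also in \cite{Coh64}.
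The behavior of our product over a full period modulo $p$ reflects Ward's symmetry theorem for elliptic divisibility sequences \cite{War48}, although we prove what we need directly.
See \cite{BLRN21} for another Diophantine use of that symmetry.
\end{rem}

\begin{rem}
Sano's covers exploit the fact that the genus $5$ curve is ramified over two rational points of $E$, namely the point at infinity and $(0,1)$.
Lemma~\ref{lem:reduction} below is an elementary use of the same fact.
A connection with squares in elliptic divisibility sequences is also pointed out in \cite{San25}.
\end{rem}

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} collects formulas for the group law of $E$ and their effect on denominators.
Section~\ref{subsec:reduction} relates fourth preimages to the quartic. Sections~\ref{subsec:sequence} and~\ref{subsec:squares} prove Theorem~\ref{thm:quartic}, and Section~\ref{subsec:completion} finishes the quadratic case.
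Section~\ref{sec:higher} treats $d\geq 3$ and proves Corollary~\ref{cor:kappa}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry}\label{subsec:geometry}

Let $O$ be the point at infinity of $E$, and put $A=(0,1)$.

\begin{lem}\label{lem:geometry}
\leavevmode
\begin{enumerate}
    \item For $s\in\Q$, the line $Y=sX-1$ meets $E$ in $-A$ and two further points $P=(x,y)$ and $P'=(x',y')$, counted with multiplicity. They satisfy $P+P'=A$ and
    \begin{equation}\label{eq:chord}
        x+x'=s^2,\qquad xx'=2s-1,\qquad yy'=s^3-s^2+1.
    \end{equation}
    They are rational if $s^4-8s+4$ is a square in $\Q$. Every pair of points of $E(\Q)\setminus\{O\}$ with sum $A$ arises from some $s\in\Q$.
    \item If $P=(x,y)\in E(\Q)$ and $x\neq 0$, then
    \begin{equation}\label{eq:translate}
        x(P+A)+x(P-A)=\frac{4-2x}{x^2},\qquad x(P+A)\,x(P-A)=\frac{1-4x}{x^2}.
    \end{equation}
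\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $X^3-X+1-(sX-1)^2=X(X^2-s^2X+2s-1)$, and the quadratic factor has discriminant $s^4-8s+4$. The last formula in \eqref{eq:chord} follows by expanding $(sx-1)(sx'-1)$. Two points other than $O$ with sum $A$ are cut out, together with $-A$, by a non-vertical line.

(2) The addition formula gives
\[
    x(P\pm A)=\Bigl(\frac{y\mp1}{x}\Bigr)^2-x=\frac{2-x\mp 2y}{x^2}.
\]
Take the sum and the product of these two numbers.
\end{proof}

\subsection{Arithmetic}\label{subsec:arithmetic}

The curve $E$ is 92B1 in Cremona's tables \cite{Cre97}, from which we quote the following fact (see also \cite[Section 5]{FHS11}):
\begin{equation}\label{eq:MW}
    E(\Q)\text{ is infinite cyclic, with generator }Q=(1,-1).
\end{equation}
The next few multiples of $Q$ are
\[
    2Q=(-1,-1),\quad 3Q=A,\quad 4Q=(3,5),\quad 5Q=(5,-11),\quad 6Q=(1/4,-7/8).
\]
As usual, a rational point $P\neq O$ can be written uniquely as $(u/e^2,v/e^3)$ with integers $u=u(P)$, $v=v(P)$ and $e=e(P)>0$ such that $\gcd(uv,e)=1$. The equation
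\[
    v^2=u^3-ue^4+e^6
\]
shows that $v$ is odd and prime to $u$. Moreover, $v$ is prime to $3u^2-e^4$. Indeed, the identity
\[
    (3x^2-1)^2(3x^2-4)-27y^2(y^2-2)=23
\]
holds on $E$, so the square of a common prime factor would divide $23$.

Thus no rational point reduces to a singular point modulo an odd prime $p$. Reduction $P\mapsto\overline P$ is therefore a homomorphism from $E(\Q)$ to the group of non-singular points over $\F_p$, even for $p=23$. For $p=2$ we only need that $O$ and the points with $e(P)$ even form a subgroup. See \cite[Proposition VII.2.1]{Sil09} for both facts.

\begin{lem}\label{lem:denominators}
Let $P=(x,y)=(u/e^2,v/e^3)$ be a rational point as above.
\begin{enumerate}
    \item If $P$, $P'$ and $s$ are as in Lemma~\ref{lem:geometry}(1), then $e(P)$ and $e(P')$ are coprime, and their product is the denominator of $s$.
    \item If $u$ is odd, then $e(P+A)\,e(P-A)=|u|$.
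    \item The integer $e(2P)$ divides $2ev$. If $e$ is even, then $e(2P)=2e|v|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix a prime $p$ and use \eqref{eq:chord}. If $\ord_p s\geq0$, then $x$ and $x'$ are $p$-integral. If $\ord_p s=-k<0$, then $\ord_p(x+x')=-2k$ and $\ord_p(xx')\geq -k$. Hence one of $x,x'$ has valuation $-2k$ and the other is $p$-integral.

(2) Use \eqref{eq:translate} in the same way. If $\ord_p x\leq 0$, then both numbers $x(P\pm A)$ are $p$-integral. If $\ord_p x=k>0$, then $p$ is odd, so their sum and their product both have valuation $-2k$. Hence their valuations are $-2k$ and $0$ in some order.

(3) The duplication formula reads
\[
    x(2P)=\frac{(3u^2-e^4)^2-8uv^2}{(2ev)^2}.
\]
The numerator is prime to $v$ and congruent to $u^4$ modulo $e$. So the fraction is in lowest terms when $e$ is even.
\end{proof}

We use quadratic reciprocity in the form of the product formula $\prod_{p\leq\infty}(a,b)_p=1$ for the Hilbert symbols of $a,b\in\Q^\times$. Recall that $(a,b)_p$ depends only on the classes of $a$ and $b$ modulo squares in $\Q_p$, that $(a,1)_p=(-a,a)_p=1$, and that $(a,b)_\infty=1$ unless $a$ and $b$ are both negative. Recall also that
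\[
    (a,5)_2=(-1)^{\ord_2a},\qquad (a,b)_p=\leg{a}{p}^{\ord_pb}\quad\text{if $p$ is odd and }\ord_pa=0.
\]
All of this is in \cite[Chapter III]{Ser73}.

\section{Proof of the main theorem for $d=2$}\label{sec:quadratic}

\subsection{Reduction to a quartic}\label{subsec:reduction}

Let $c\in\Q\setminus\{0,-1\}$, and suppose that $z_4$ is a rational fourth preimage of $0$ under $f_{2,c}$, with orbit $z_4\mapsto z_3\mapsto z_2\mapsto z_1\mapsto0$. Then $c=-z_1^2$ and
\[
    z_2^2=z_1^2+z_1,\qquad z_3^2=z_1^2+z_2,\qquad z_4^2=z_1^2+z_3.
\]
Put $t=z_3-z_1$. These equations give
\begin{equation}\label{eq:z2z4}
    z_2=t(t+2z_1),\qquad z_4^2=t+z_2^2,
\end{equation}
and substituting for $z_2$ in $z_2^2=z_1^2+z_1$ gives
\begin{equation}\label{eq:z1}
    (1-4t^2)z_1^2+(1-4t^3)z_1-t^4=0.
\end{equation}
Since $c\neq0,-1$, we have $z_1\neq 0,-1$. Hence $z_2\neq0$, and so $t\neq 0$.

\begin{lem}\label{lem:reduction}
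The number $s=1/t$ satisfies the hypotheses of Theorem~\ref{thm:quartic}.
\end{lem}

\begin{proof}
By \eqref{eq:z1}, we have
\[
    \bigl(2(1-4t^2)z_1+1-4t^3\bigr)^2=1-8t^3+4t^4=t^4(s^4-8s+4),
\]
so $s^4-8s+4$ is a square. Let $p$ be a prime with $\ord_pt>0$. Then \eqref{eq:z1} has $p$-integral coefficients and its leading coefficient is a $p$-adic unit, so $z_1$ is $p$-integral. Now \eqref{eq:z2z4} gives first $\ord_pz_2\geq\ord_pt$, and then $2\ord_pz_4=\ord_pt$. Thus every prime occurs in the denominator of $s$ to an even power.
\end{proof}

\subsection{A sequence of points on $E$}\label{subsec:sequence}

For $i\in\Z$, put
\[
    P_i=Q+iA=(3i+1)Q=(x_i,y_i)=(u_i/e_i^2,\,v_i/e_i^3),\qquad e_i=e(P_i).
\]
The list of multiples of $Q$ shows that
\begin{equation}\label{eq:initial}
    (x_{-2},x_{-1},x_0,x_1)=(5,-1,1,3),\qquad e_{-2}=e_{-1}=e_0=e_1=1.
\end{equation}
No $x_i$ vanishes, because $P_i\neq\pm A$. So \eqref{eq:translate} gives the recurrence
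\begin{equation}\label{eq:recurrence}
    x_{i-1}x_ix_{i+1}=\frac1{x_i}-4.
\end{equation}

\begin{lem}\label{lem:mod8}
For every $i\in\Z$, the following hold.
\begin{enumerate}
    \item The integers $u_i$ and $e_i$ are odd, and $x_i\equiv 2i+1\pmod 8$.
    \item We have $|x_i|=e_{i-1}e_{i+1}/e_i^2$.
    \item If $e_i$ is a square, then $i\equiv-2,-1,0$ or $1\pmod 8$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $x_i$ is a $2$-adic unit, then
\[
    x_{i-1}x_{i+1}=\frac{1-4x_i}{x_i^2}\equiv5\equiv(2i-1)(2i+3)\pmod 8.
\]
The claim follows from \eqref{eq:initial} by induction in both directions.

(2) This follows from (1) and Lemma~\ref{lem:denominators}(2).

(3) By (1) and (2), we have $e_ie_{i+4}\equiv\pm x_{i+1}x_{i+3}\equiv\pm(2i+3)(2i+7)\equiv\pm3\pmod 8$. Together with \eqref{eq:initial}, this gives $e_i\equiv\pm3\pmod8$ whenever $i\equiv2,3,4,5\pmod8$.
\end{proof}

The next lemma provides the primes modulo which we shall work.

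\begin{lem}\label{lem:prime}
Let $N\geq8$ be a power of $2$. There is an odd prime $p$ such that the reduction $\overline Q$ modulo $p$ has order $N$, and $(N/2)\overline Q=(\theta,0)$ with $\leg{-\theta}{p}=-1$.
\end{lem}

\begin{proof}
Consider the Jacobi symbols $\sigma_i=\leg{-u_i}{|v_i|}$. We claim that
\begin{equation}\label{eq:sigma}
    \sigma_i\sigma_{i+1}=(-1)^{i+1}\qquad(i\in\Z).
\end{equation}
The points $-P_i$ and $P_{i+1}$ have sum $A$. Let $s$ be the corresponding slope in Lemma~\ref{lem:geometry}(1), and put $h=s^3-s^2+1=-y_iy_{i+1}\neq 0$. By Lemma~\ref{lem:denominators}(1), we have $s=a/b$ in lowest terms with $b=e_ie_{i+1}$. Hence
\[
    -v_iv_{i+1}=b^3h=a^3-a^2b+b^3,
\]
and this odd integer is prime to $ab$. We also have
\begin{equation}\label{eq:s2}
    s^2=x_i+x_{i+1}\equiv4(i+1)\pmod8.
\end{equation}
If $s=0$, then $i$ is odd and $|v_iv_{i+1}|=1$, so \eqref{eq:sigma} holds. Otherwise we compute $(-s,h)_p$ at every place $p$.
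\begin{itemize}
    \item If $p$ divides $v_j$, where $j\in\{i,i+1\}$, then $sx_j-1=\pm y_j\equiv0\pmod p$, so $\leg{-s}{p}=\leg{-u_j}{p}$. Hence the product of $(-s,h)_p$ over the primes dividing $v_iv_{i+1}$ is $\sigma_i\sigma_{i+1}$.
    \item Let $p$ be any other odd prime. If $\ord_ps=0$, then $s$ and $h$ are $p$-adic units. If $\ord_ps>0$, then $h\equiv 1\pmod p$ is a square in $\Q_p$. If $\ord_ps<0$, then $h/s^3\equiv 1\pmod p$ is a square in $\Q_p$, so $(-s,h)_p=(-s,s)_p$. In each case the symbol is $1$.
    \item At $p=\infty$ the symbol is $1$, because $s>0$ implies $h>0$.
    \item Let $p=2$ and use \eqref{eq:s2}. If $i$ is odd, then $h\equiv1\pmod8$. If $i$ is even, then $\ord_2s=1$ and $h\equiv5\pmod8$. So the symbol is $(-1)^{i+1}$.
\end{itemize}
The product formula now gives \eqref{eq:sigma}.

By \eqref{eq:sigma}, we have $\sigma_{i+2}=-\sigma_i$ and hence $\sigma_{i+4}=\sigma_i$. One of the numbers $\pm N/2$ has the form $3j+1$, and $j\equiv1\pmod 4$ because $4$ divides $N/2$. Therefore $\sigma_j=\sigma_1=\leg{-3}{5}=-1$, and some prime $p$ dividing $v_j$ satisfies $\leg{-u_j}{p}=-1$. Modulo this $p$, the point $P_j=\pm(N/2)Q$ reduces to a point $(\theta,0)$ with $\leg{-\theta}{p}=-1$. This point has order $2$, so $\overline Q$ has order $N$.
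\end{proof}

\subsection{Points with square denominators}\label{subsec:squares}

We begin with the main step.

\begin{prop}\label{prop:main}
If $e_i$ and $e_{i+1}$ are both squares, then $i\in\{-2,-1,0\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mod8}(3), we have $i\equiv i_0\pmod8$ for some $i_0\in\{-2,-1,0\}$. Suppose that $i\neq i_0$, and let $l<m$ be these two integers in increasing order. By the hypothesis and \eqref{eq:initial}, all of $e_l,e_{l+1},e_m,e_{m+1}$ are squares. Put
\[
    \Pi=x_{l+1}x_{l+2}\cdots x_m.
\]
Lemma~\ref{lem:mod8} gives
\[
    |\Pi|=\frac{e_l\,e_{m+1}}{e_{l+1}\,e_m},\qquad \Pi\equiv(1\cdot3\cdot5\cdot7)^{(m-l)/4}\equiv1\pmod8.
\]
So $\Pi$ or $-\Pi$ is a square in $\Q$, and the congruence shows that $\Pi$ is.

Write $m-l=rN$, where $r$ is odd and $N\geq8$ is a power of $2$. Take $p$ and $\theta$ from Lemma~\ref{lem:prime}. The cyclic group $G=\langle\overline Q\rangle$ of order $N$ is also generated by $\overline A=3\overline Q$. Hence, as $j$ runs from $l+1$ to $m$, the point $\overline{P}_j$ takes each value in $G$ exactly $r$ times. We sort the factors of $\Pi$ by this value.
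\begin{itemize}
    \item If $\overline P_j=O$, then $8$ divides $3j+1$, so $j\equiv5\pmod8$. Since $l\equiv m\equiv i_0\pmod 8$, the index $j$ is neither $l+1$ nor $m$. So $j-1$ and $j+1$ also lie in our range, and $\overline P_{j\pm1}=\pm\overline A$. These $r$ disjoint triples of indices account for all occurrences of $O$ and $\pm\overline A$. Since $\ord_px_j<0$, the recurrence \eqref{eq:recurrence} shows that each triple contributes $x_{j-1}x_jx_{j+1}\equiv-4\pmod p$.
    \item Each of the $r$ indices with $\overline P_j=(\theta,0)$ contributes $\theta$.
    \item The remaining elements of $G$ fall into pairs $\{R,-R\}$ with $R\neq-R$. The two points of a pair have the same $x$-coordinate, which is non-zero because $R\neq\pm\overline A$. So the remaining factors together contribute a non-zero square modulo $p$.
\end{itemize}
Thus $\Pi$ is a $p$-adic unit, and
\[
    \leg{\Pi}{p}=\leg{-4\theta}{p}^r=-1.
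\]
This is impossible for a square.
\end{proof}

The multiples of $A$ are handled by repeated halving.

\begin{prop}\label{prop:even}
If $P\neq O$ is a multiple of $2A$, then $e(P)$ is not a square.
\end{prop}

\begin{proof}
Since $e(A)=1$ and $e(2A)=2$, the subgroup property recalled in Section~\ref{subsec:arithmetic} shows that, for $n\neq0$, the integer $e(nA)$ is even exactly when $n$ is even. Write $P=2^kS$, where $k\geq 0$ and $S=2rA$ with $r$ odd. Then $e(S)$ is even and divides $2e(rA)v(rA)$ by Lemma~\ref{lem:denominators}(3). Hence $\ord_2e(S)=1$.

Suppose that $e(P)$ is a square, so that $k\geq1$. For a point $R$ with $e(R)$ even, we have $e(2R)=2e(R)\cdot|v(R)|$, and the two factors are coprime. So if the odd part of $e(2R)$ is a square, then so are $|v(R)|$ and the odd part of $e(R)$. Applying this to $R=2^{k-1}S,\dots,S$ in turn, we find that $|v(S)|$ and $e(S)/2$ are squares. Hence $y(S)=\pm2w^2$ for some $w\in\Q$.

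On the other hand, $Q$ has order $8$ modulo $5$, because $4Q=(3,5)$. As $6r\equiv\pm2\pmod8$, the point $S=6rQ$ has the same reduction as $\pm2Q=(-1,\mp1)$. Thus $2w^2\equiv\pm1\pmod5$, which has no solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quartic}]
Lemma~\ref{lem:geometry}(1) attaches to $s$ two rational points $P,P'\neq O$ with sum $A$. By Lemma~\ref{lem:denominators}(1), both $e(P)$ and $e(P')$ are squares. By \eqref{eq:MW}, we have $P=nQ$ and $P'=(3-n)Q$ for some $n\in\Z$.

If $3$ divides $n$, then $6$ divides $n$ or $3-n$, contrary to Proposition~\ref{prop:even}. So, after exchanging $P$ and $P'$ if necessary, we have $n\equiv1\pmod3$. This means that $P=P_{i+1}$ and $P'=-P_i$ for some $i$. Proposition~\ref{prop:main} gives $i\in\{-2,-1,0\}$, and then $s^2=x_i+x_{i+1}\in\{0,4\}$ by \eqref{eq:initial}.
\end{proof}

\subsection{End of the proof}\label{subsec:completion}

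\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose that a rational fourth preimage exists, and keep the notation of Section~\ref{subsec:reduction}. Lemma~\ref{lem:reduction} and Theorem~\ref{thm:quartic} give $t=\pm1/2$. Then \eqref{eq:z1} is linear in $z_1$, and with \eqref{eq:z2z4} we obtain
\[
    (t,z_1,z_2,z_4^2)=\Bigl(\frac12,\frac18,\frac38,\frac{41}{64}\Bigr)\quad\text{or}\quad\Bigl(-\frac12,\frac1{24},\frac5{24},-\frac{263}{576}\Bigr).
\]
In neither case is $z_4$ rational.
\end{proof}

\section{Proof of the main theorem for $d\geq3$}\label{sec:higher}

This section follows \cite[Section 4]{San25}. It rests on two published results.

\begin{thm}[{Darmon--Merel \cite[Main Theorem, part 2]{DM97}}]\label{thm:DM}
For $n\geq4$, there are no coprime non-zero integers $X,Y,Z$ with $X^n+Y^n=Z^2$.
\end{thm}

The statement in \cite{DM97} also exempts triples with $XYZ=\pm1$, but parity rules these out.

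\begin{prop}[{\cite[curves 144A1 and 36A1]{Cre97}}]\label{prop:rank0}
The only affine rational point of $y^2=x^3-1$ is $(1,0)$. The affine rational points of $y^2=x^3+1$ are $(-1,0)$, $(0,\pm1)$ and $(2,\pm3)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Suppose that $z_2\mapsto z_1\mapsto0$ under $f_{d,c}$, with $z_2\in\Q$. Then $c=-z_1^d$, so $z_1\neq0$ and
\begin{equation}\label{eq:higher}
    z_2^d=z_1^d+z_1.
\end{equation}
If $z_2=0$, then $z_1^{d-1}=-1$, so $d$ is even and $c=-1$. This case is excluded, and hence $z_2\neq0$.

For $d=3$, equation \eqref{eq:higher} says that $(z_2/z_1,1/z_1)$ lies on $y^2=x^3-1$. For $d=4$, it says that $(1/z_1,z_2^2/z_1^2)$ lies on $y^2=x^3+1$. All these coordinates are non-zero, and $\pm3$ are not squares, so both cases contradict Proposition~\ref{prop:rank0}.

Let $d\geq5$, and write $z_1=a/b$ with coprime integers $a>0$ and $b\neq 0$. Then
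\[
    (bz_2)^d=a\,(a^{d-1}+b^{d-1}),
\]
and the two factors on the right are coprime. Hence $a=B^d$ and $a^{d-1}+b^{d-1}=C^d$ for non-zero integers $B$ and $C$, and $B,b,C$ are pairwise coprime. According as $d$ is even or odd, we obtain
\[
    a^{d-1}+b^{d-1}=\bigl(C^{d/2}\bigr)^2\qquad\text{or}\qquad C^d+\bigl(-B^{d-1}\bigr)^d=\bigl(b^{(d-1)/2}\bigr)^2.
\]
Each of these contradicts Theorem~\ref{thm:DM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
For $d=2$, combine Theorem~\ref{thm:main}(1) with Theorem~\ref{thm:earlier}(2). Let $d\geq3$. If $c=0$, the set of rational iterated preimages of $0$ is $\{0\}$. If $d$ is even and $c=-1$, it is $\{0,\pm1\}$, since $x^d=2$ has no rational solution. In all other cases, Theorem~\ref{thm:main}(2) shows that it consists of the rational solutions of $x^d=-c$. There are at most two of these for even $d$ and at most one for odd $d$.
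\end{proof}

\begin{thebibliography}{FHIJMTZ09}

\bibitem[Alf64]{Alf64}
Brother U. Alfred, \emph{On square Lucas numbers}, Fibonacci Quart. \textbf{2} (1964), 11--12.

\bibitem[BLRN21]{BLRN21}
S. Bhakta, D. Loughran, S. L. Rydin Myerson and M. Nakahara, \emph{The elliptic sieve and Brauer groups}, arXiv:2109.03746 (2021).

\bibitem[Coh64]{Coh64}
J. H. E. Cohn, \emph{Square Fibonacci numbers, etc.}, Fibonacci Quart. \textbf{2} (1964), 109--113.

\bibitem[Cre97]{Cre97}
J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem[DM97]{DM97}
H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem[FHIJMTZ09]{FHIJMTZ09}
X. Faber, B. Hutz, P. Ingram, R. Jones, M. Manes, T. J. Tucker and M. E. Zieve, \emph{Uniform bounds on pre-images under quadratic dynamical systems}, Math. Res. Lett. \textbf{16} (2009), 87--101.

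\bibitem[FHS11]{FHS11}
X. Faber, B. Hutz and M. Stoll, \emph{On the number of rational iterated preimages of the origin under quadratic dynamical systems}, Int. J. Number Theory \textbf{7} (2011), 1781--1806.

\bibitem[HHK11]{HHK11}
B. Hutz, T. Hyde and B. Krause, \emph{Preimages of quadratic dynamical systems}, Involve \textbf{4} (2011), 343--363.

\bibitem[San25]{San25}
K. Sano, \emph{The number of rational iterated preimages of the origin under unicritical polynomial maps}, arXiv:2510.14397 (2025).

\bibitem[Ser73]{Ser73}
J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem[Sil09]{Sil09}
J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[War48]{War48}
M. Ward, \emph{Memoir on elliptic divisibility sequences}, Amer. J. Math. \textbf{70} (1948), 31--74.

\end{thebibliography}

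\end{document}
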